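\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vs}{\vspace{0.2cm}}

\title[A short proof of a fractional parabolic monotonicity formula]{A short proof of the monotonicity formula for a semilinear fractional parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Bustamante's monotonicity formula, with its exact derivative, for the extension problem of $(\partial_t-\Delta)^su=|u|^{p-1}u$, where $0<s<1$ and $p>1$. In self-similar variables, we test the equation against the difference of two time slices of the solution. A one-dimensional trace inequality then traps the increment of the energy between two quantities that agree to first order. The argument uses neither a high-dimensional limit nor regularity theory, and it removes all integrability assumptions on second derivatives.
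\end{abstract}

\maketitle

\section{Introduction}

A scale-invariant equation often has an energy that is monotone with respect to the scale and constant exactly on self-similar solutions. For the equation $\partial_tu-\Delta u=|u|^{p-1}u$ this is the Gaussian energy of Giga and Kohn \cite{GK}, on which much of the theory of blow-up rests.

\vs

For nonlocal equations, such energies are usually written in terms of an extension to a half-space. The extension is due to Caffarelli and Silvestre \cite{CS} for the fractional Laplacian, and to Nystr\"om and Sande \cite{NS} and Stinga and Torrea \cite{ST} for the fractional heat operator. Frequency formulas for the parabolic extension appear in \cite{ST,BG}, and formulas of Weiss type in \cite{BDGP,DS}.

\vs

Our subject is the equation
\begin{equation}\label{eq}
(\partial_t-\Delta)^su=|u|^{p-1}u,\qquad 0<s<1,\quad p>1.
\end{equation}
Ferreira and de Pablo \cite{FP} studied its blow-up. A monotonicity formula for stationary solutions was found by D\'avila, Dupaigne and Wei \cite{DDW}, and Bustamante \cite{B} obtained the parabolic formula considered here. Later, Sire, Wei, Wu and Ye \cite{SWWY} proved the monotonicity of a different energy, which is nonlocal in space and time and does not involve the extension, and used it to classify Type I ancient solutions. Guo, Ouyang and Xie \cite{GOX} proved an optimal Liouville theorem by means of a local energy inequality.

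\vs

To state the formula of \cite{B}, put
\[
a:=1-2s,\qquad \beta:=\frac{s}{p-1},\qquad \eta_s:=\frac{2s|\Gamma(-s)|}{4^s\Gamma(s)},\qquad c:=\frac{1}{(4\pi)^{d/2}\Gamma(s)},
\]
and, for $X=(x_0,x)\in\R^{d+1}_+:=(0,\infty)\times\R^d$ and $t>0$,
\[
\mathcal G_s(X,t):=c\,t^{2\beta+s-d/2}e^{-|X|^2/4t},\qquad \tilde{\mathcal G}_s(x,t):=\mathcal G_s((0,x),t).
\]
Let $u$ be the time reversal of a solution of \eqref{eq}, let $U$ be its extension (see Section \ref{ssec:ext}), and set
\begin{equation}\label{J}
\mathcal J(t):=\int_{\R^{d+1}_+}x_0^a\left(\frac{|\nabla U|^2}{2}+\beta\frac{U^2}{2t}\right)\mathcal G_s\,dX-\frac{\eta_s}{p+1}\int_{\R^d}|u|^{p+1}\tilde{\mathcal G}_s\,dx.
\end{equation}
The main theorem of \cite{B} asserts that, if $U$ lies in a certain class $\mathcal U([0,T])$, then $\mathcal J$ is non-decreasing on $(0,T)$ and
\begin{equation}\label{DJ}
\frac{d}{dt}\mathcal J(t)=\int_{\R^{d+1}_+}x_0^a\,(ZU)^2\,\mathcal G_s\,dX,\qquad\text{where } ZU:=\partial_tU+\frac{X}{2t}\cdot\nabla U+\frac{\beta}{t}U.
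\end{equation}
The proof in \cite{B}, which is the only earlier one known to us, lifts $U$ to a solution of an inhomogeneous elliptic problem in $n+d+1$ variables. It derives a version of the formula of \cite{DDW} with an error term, computes the induced volume elements, and lets $n\to\infty$ in both the energy and its derivative. This follows a strategy of Perelman \cite{P}, developed in \cite{D,DS}. It is suggested in \cite{B} that a more direct argument might need weaker hypotheses. In Theorem \ref{main} we prove \eqref{DJ} directly, at every $t\in(0,T)$, using only part of the original hypotheses.

\vs

In self-similar variables, $U$ becomes a function $W$ that formally evolves along the gradient of a fixed energy, and \eqref{DJ} is formally the chain rule. The difficulty is at the boundary. To differentiate the energy under the integral sign and integrate by parts, one needs control of $\nabla\partial_tW$ near the boundary and a boundary value for $\partial_tW$, and neither is among the hypotheses. Regularity of this kind is proved in \cite[Lemma 2.2]{GOX}, for bounded nonnegative entire solutions, by iterating H\"older estimates. We avoid the question by testing the equation against $D=W(t')-W(t)$ instead of $\partial_tW$. The quadratic remainder $\frac12\|\nabla D\|^2$ then has a favorable sign and absorbs the remainder of the boundary term. This gives a lower bound for the increment of the energy, and exchanging $t$ and $t'$ gives the matching upper bound.

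\vs

The ingredients are classical. The change of variables is that of Giga and Kohn \cite{GK}, and it is applied to the nonlocal form of \eqref{eq} in \cite{SWWY}. When $s=1/2$ the extension problem is the heat equation with a nonlinear boundary condition, for which the rescaled energy is a known tool; see \cite{CF,Q}. Differentiating an energy by using a subgradient inequality in both directions is the idea behind the chain rule for convex functionals in Brezis \cite[Lemme 3.3]{Br}; see \cite{RS} for nonconvex functionals. Our contribution is the observation that this idea, combined with a standard trace inequality, yields the whole theorem of \cite{B}. The only result we quote is the linear extension theorem, which is also the starting point of \cite{B}.

\vs

\textbf{Organization of the article.} Section \ref{sec2} fixes the hypotheses and changes variables. Section \ref{sec3} compares the energy at two times, and Section \ref{sec4} deduces the formula.

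\section{The fractional heat operator and self-similar transformations}\label{sec2}

We first describe the setting of \cite{B}, and then rewrite \eqref{J} and \eqref{DJ} with a weight that does not depend on time.

\subsection{The extension problem.}\label{ssec:ext}
Let $T_I,T_F>0$ and $0<T<T_I$. Let $u$ belong to the parabolic H\"older space $C^{2s+\varepsilon}_{t,x}(\R^d\times(-T_F,\infty))$ for some small $\varepsilon>0$. As in \cite{B}, functions in this space are bounded by definition. Write $S_\tau u(\cdot,t):=e^{\tau\Delta}u(\cdot,t+\tau)$, where $e^{\tau\Delta}$ is the heat semigroup. We assume that $u$ is a backward solution of \eqref{eq}, meaning that
\begin{equation}\label{back}
(-\partial_t-\Delta)^su:=\frac1{|\Gamma(-s)|}\int_0^\infty(u-S_\tau u)\frac{d\tau}{\tau^{1+s}}=|u|^{p-1}u\quad\text{in }\R^d\times(-T_F,T_I).
\end{equation}
Its extension is
\[
U(x_0,x,t):=\frac{x_0^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-x_0^2/4\tau}S_\tau u(x,t)\frac{d\tau}{\tau^{1+s}}.
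\]
The extension theorem (\cite{NS,ST}; see also \cite[Section 2]{FP}) states that $U$ has boundary value $u$ and satisfies
\begin{equation}\label{ext}
\partial_tU+\Delta_XU+\frac a{x_0}\partial_{x_0}U=0\quad\text{for }x_0>0,\qquad -\lim_{x_0\to0^+}x_0^a\partial_{x_0}U=\eta_s(-\partial_t-\Delta)^su.
\end{equation}
By \eqref{back}, the last expression equals $F'(u)$ for $0<t<T$, where
\[
F(r):=\frac{\eta_s}{p+1}|r|^{p+1}.
\]
Note that $F\in C^2(\R)$, because $p>1$.

\begin{Definition}\label{adm}
Let $L^2_a:=L^2(\R^{d+1}_+,x_0^a\,dX)$. We call $U\in C^2(\R^{d+1}_+\times(0,T))$ \emph{admissible} if:
\begin{enumerate}[label=(\roman*)]
\item for each $t$, the functions $U$ and $x_0^a\partial_{x_0}U$ extend continuously to $\overline{\R^{d+1}_+}$;
\item for each $t$, the functions $e^{-|X|^2/8t}U$ and $e^{-|X|^2/8t}\nabla U$ lie in $L^2_a$;
\item $e^{-|X|^2/8t}ZU\in C((0,T);L^2_a)$.
\end{enumerate}
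\end{Definition}

\begin{Remark}\label{contain}
Every member of the class $\mathcal U([0,T])$ of \cite[Section 2.2]{B} is admissible. Indeed, the definition of that class requires interior $C^2$ regularity and (i), and it requires $e^{-|X|^2/8t}f\in C((0,T);L^2_a)$ for each of $f=U$, $\nabla U$, $X\cdot\nabla U$, $\partial_tU$. This gives (ii) and (iii). We do not use its other requirements, which include bounds that are uniform in $t$, the vanishing of $x_0^{1+a}\partial_tU$ at the boundary, and three integral bounds involving $X\cdot\nabla\partial_tU+t\,\partial_t^2U$.
\end{Remark}

From now on $U$ is assumed to be admissible.

\subsection{Self-similar transformations.}
For $Y=(y_0,y)\in\R^{d+1}_+$ and $0<t<T$, let
\[
W(Y,t):=t^\beta U(\sqrt t\,Y,t),\qquad w(y,t):=W(0,y,t)=t^\beta u(\sqrt t\,y,t),
\]
\[
\rho(Y):=y_0^ae^{-|Y|^2/4},\qquad\tilde\rho(y):=e^{-|y|^2/4}.
\]
Then $|w|\le M:=T^\beta\|u\|_\infty$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2_\rho:=L^2(\R^{d+1}_+,\rho\,dY)$. By (i) and (ii), each slice $W(t):=W(\cdot,t)$ belongs to the vector space
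\[
\mathcal H:=\big\{\phi\in C^1(\R^{d+1}_+)\cap C(\overline{\R^{d+1}_+}):\ \|\phi\|+\|\nabla\phi\|<\infty\big\}.
\]

With $X=\sqrt t\,Y$, we have $\nabla W=t^{\beta+1/2}\nabla U$ and $\partial_tW=t^\beta ZU$. Since $\beta+s=p\beta$, problem \eqref{ext} becomes
\begin{equation}\label{eqW}
t\,\partial_tW=-\frac1\rho\nabla\cdot(\rho\nabla W)+\beta W,\qquad-\lim_{y_0\to0^+}y_0^a\partial_{y_0}W=F'(w).
\end{equation}
Moreover, $x_0^a\mathcal G_s\,dX=c\,t^{2\beta+1}\rho\,dY$ and $\tilde{\mathcal G}_s\,dx=c\,t^{(p+1)\beta}\tilde\rho\,dy$. Hence
\begin{equation}\label{dict}
\mathcal J(t)=c\,E(t),\qquad\int_{\R^{d+1}_+}x_0^a(ZU)^2\mathcal G_s\,dX=c\,t\,\|\partial_tW(t)\|^2,
\end{equation}
where
\[
E(t):=\frac12\|\nabla W(t)\|^2+\frac\beta2\|W(t)\|^2-\int_{\R^d}F(w(t))\,\tilde\rho\,dy.
\]

\begin{Lemma}\label{C1}
The curve $t\mapsto W(t)$ belongs to $C^1((0,T);L^2_\rho)$, and its derivative is $\partial_tW(t)$.
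\end{Lemma}
\begin{proof}
If $g$ is the function in (iii), then $e^{-|Y|^2/8}\partial_tW(Y,t)=t^\beta g(\sqrt t\,Y,t)$. The dilation $f\mapsto f(\lambda\,\cdot)$ has norm $\lambda^{-(d+1+a)/2}$ on $L^2_a$, and it is strongly continuous in $\lambda>0$ by the density of $C_c(\R^{d+1}_+)$. So $t\mapsto\partial_tW(t)$ is continuous in $L^2_\rho$. The claim now follows from the pointwise identity $W(t+h)-W(t)=\int_t^{t+h}\partial_tW(\tau)\,d\tau$ and Minkowski's inequality.
\end{proof}

\section{An almost convexity inequality for the energy}\label{sec3}

To compare the values of $E$ at two times we need a trace inequality with a small constant and the weak form of \eqref{eqW}.

\begin{Lemma}\label{trace}
For $\phi\in\mathcal H$ and $0<\delta\le1$,
\[
\int_{\R^d}\phi(0,y)^2\tilde\rho\,dy\le\frac{2\delta^{2s}}{s}\left(\|\nabla\phi\|^2+\delta^{-2}\|\phi\|^2\right).
\]
\end{Lemma}
\begin{proof}
Average the inequality $|\phi(0,y)|\le|\phi(r,y)|+\int_0^\delta|\nabla\phi|\,dy_0$ over $r\in(0,\delta)$. Since $\int_0^\delta y_0^{-a}dy_0=\delta^{2s}/(2s)$, the Cauchy--Schwarz inequality gives
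\[
\phi(0,y)^2\le\left(\int_0^\delta\big(|\nabla\phi|+\delta^{-1}|\phi|\big)\,dy_0\right)^2\le\frac{\delta^{2s}}s\int_0^\delta\big(|\nabla\phi|^2+\delta^{-2}\phi^2\big)\,y_0^a\,dy_0.
\]
Integrate against $\tilde\rho\,dy$, and use that $y_0^a\tilde\rho\le2\rho$ for $y_0\le1$.
\end{proof}

\begin{Lemma}\label{green}
For $\phi\in\mathcal H$ and $0<t<T$,
\begin{equation}\label{weak}
t\,\langle\partial_tW(t),\phi\rangle=\langle\nabla W(t),\nabla\phi\rangle+\beta\langle W(t),\phi\rangle-\int_{\R^d}F'(w(t))\,\phi(0,y)\,\tilde\rho\,dy.
\end{equation}
\end{Lemma}
\begin{proof}
Suppose first that $\phi$ has bounded support. Multiply the equation in \eqref{eqW} by $\phi\rho$, integrate by parts over $\{y_0>r\}$, and let $r\to0^+$. The interior integrals converge because $W$, $\nabla W$, $\partial_tW$, $\phi$ and $\nabla\phi$ lie in $L^2_\rho$. The boundary integral $\int_{\{y_0=r\}}\phi\,\rho\,\partial_{y_0}W\,dy$ tends to $-\int_{\R^d} F'(w)\phi(0,y)\tilde\rho\,dy$, by (i) and the boundary condition in \eqref{eqW}.

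For general $\phi$, take $\zeta\in C_c^\infty(\R^{d+1})$ equal to $1$ near the origin. As $R\to\infty$, we have $\zeta(\cdot/R)\phi\to\phi$ in the norm $\|\cdot\|+\|\nabla\cdot\|$. Every term of \eqref{weak} is continuous in $\phi$ for this norm; for the last one, use Lemma \ref{trace} and $|w|\le M$.
\end{proof}

\begin{Proposition}\label{key}
There is a constant $C$ such that, for all $t,t'\in(0,T)$,
\[
E(t')-E(t)\ \ge\ t\,\langle\partial_tW(t),W(t')-W(t)\rangle-C\,\|W(t')-W(t)\|^2.
\]
\end{Proposition}
\begin{proof}
Let $D:=W(t')-W(t)\in\mathcal H$, whose boundary value is $D_0:=w(t')-w(t)$, and write $w=w(t)$. Expanding the squares in $E(t')$ and subtracting \eqref{weak} with $\phi=D$, we get
\[
E(t')-E(t)-t\,\langle\partial_tW(t),D\rangle=\frac12\|\nabla D\|^2+\frac\beta2\|D\|^2-\int_{\R^d}\big[F(w+D_0)-F(w)-F'(w)D_0\big]\tilde\rho\,dy.
\]
By Taylor's theorem the bracket is at most $\frac L2D_0^2$, where $L:=\max_{|r|\le M}F''(r)$. Fix $\delta\in(0,1]$ with $2L\delta^{2s}\le s$. By Lemma \ref{trace}, the integral is then at most $\frac12\|\nabla D\|^2+\frac12\delta^{-2}\|D\|^2$. The gradient terms cancel, and the claim holds with $C=\frac12\delta^{-2}$.
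\end{proof}

\section{The monotonicity formula}\label{sec4}

By Remark \ref{contain}, the following statement contains the main theorem of \cite{B}.

\begin{theorem}\label{main}
Suppose that $u\in C^{2s+\varepsilon}_{t,x}(\R^d\times(-T_F,\infty))$ solves \eqref{back}, that $0<T<T_I$, and that the extension $U$ is admissible, as is the case whenever $U\in\mathcal U([0,T])$. Then $\mathcal J$ is continuously differentiable on $(0,T)$ and satisfies \eqref{DJ} at every $t\in(0,T)$. In particular, $\mathcal J$ is non-decreasing.
\end{theorem}
\begin{proof}
Fix $t\in(0,T)$, let $h$ be small and of either sign, and put $D:=W(t+h)-W(t)$. Proposition \ref{key}, applied to the pairs $(t,t+h)$ and $(t+h,t)$, gives
\[
t\,\langle\partial_tW(t),D\rangle-C\|D\|^2\ \le\ E(t+h)-E(t)\ \le\ (t+h)\,\langle\partial_tW(t+h),D\rangle+C\|D\|^2.
\]
By Lemma \ref{C1}, $D=h\,\partial_tW(t)+o(h)$ and $\partial_tW(t+h)\to\partial_tW(t)$ in $L^2_\rho$ as $h\to0$. Both outer expressions therefore equal $h\,t\,\|\partial_tW(t)\|^2+o(h)$. Thus
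\[
E'(t)=t\,\|\partial_tW(t)\|^2,
\]
which is continuous and nonnegative. By \eqref{dict}, this is \eqref{DJ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGP} A. Banerjee, D. Danielli, N. Garofalo and A. Petrosyan, \emph{The structure of the singular set in the thin obstacle problem for degenerate parabolic equations}, arXiv:1902.07457.

\bibitem{BG} A. Banerjee and N. Garofalo, \emph{Monotonicity of generalized frequencies and the strong unique continuation property for fractional parabolic equations}, Adv. Math. \textbf{336} (2018), 149--241.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{B} I. Bustamante, \emph{A monotonicity formula for a semilinear fractional parabolic equation}, arXiv:2504.10383.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

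\bibitem{CF} M. Chleb\'ik and M. Fila, \emph{Some recent results on blow-up on the boundary for the heat equation}, in: Evolution Equations: Existence, Regularity and Singularities, Banach Center Publ. \textbf{52}, Warsaw, 2000.

\bibitem{D} B. Davey, \emph{Parabolic theory as a high-dimensional limit of elliptic theory}, Arch. Ration. Mech. Anal. \textbf{228} (2018), 159--196.

\bibitem{DS} B. Davey and M. Smit Vega Garcia, \emph{Fractional parabolic theory as a high-dimensional limit of fractional elliptic theory}, arXiv:2503.13757.

\bibitem{DDW} J. D\'avila, L. Dupaigne and J. Wei, \emph{On the fractional Lane--Emden equation}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6087--6104.

\bibitem{FP} R. Ferreira and A. de Pablo, \emph{Blow-up for a fully fractional heat equation}, Discrete Contin. Dyn. Syst. \textbf{44} (2024).

\bibitem{GK} Y. Giga and R. V. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 297--319.

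\bibitem{GOX} Y. Guo, Y. Ouyang and J. Xie, \emph{An optimal Liouville theorem for the fully fractional heat equation}, arXiv:2611.26767.

\bibitem{NS} K. Nystr\"om and O. Sande, \emph{Extension properties and boundary estimates for a fractional heat operator}, Nonlinear Anal. \textbf{140} (2016), 29--37.

\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Q} P. Quittner, \emph{An optimal Liouville theorem for the linear heat equation with a nonlinear boundary condition}, J. Dynam. Differential Equations \textbf{36} (2024).

\bibitem{RS} R. Rossi and G. Savar\'e, \emph{Gradient flows of non convex functionals in Hilbert spaces and applications}, ESAIM Control Optim. Calc. Var. \textbf{12} (2006), 564--614.

\bibitem{SWWY} Y. Sire, J. Wei, K. Wu and Z. Ye, \emph{Giga--Kohn-type results for the fully fractional heat equation}, arXiv:2607.16785.

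\bibitem{ST} P. R. Stinga and J. L. Torrea, \emph{Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation}, SIAM J. Math. Anal. \textbf{49} (2017), 3893--3924.

\end{thebibliography}

\end{document}
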